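\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gh}{\widehat G}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Dilute Limit of the RKKY Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Ising or quantum Heisenberg spins placed independently with concentration $c$ on a lattice in dimension $d\ge2$ and coupled by the RKKY interaction, which behaves like $\cos(k|x|+\vartheta)/|x|^d$. We prove the concentration scaling law of Blandin, Souletie and Tournier. As $c\to0$, the free energy per spin divided by $c$ becomes a function of the ratios $T/c$ and $B/c$ of temperature and field to concentration, once a constant and an explicit multiple of $\ln c$ are subtracted. This holds down to and including zero temperature, and it implies the scaling of the entropy and the magnetization. The scaling function is the renormalized pressure of a spin glass with independent bonds on a Poisson process, and it depends neither on the lattice nor on $k$. For large $T/c$, we derive the Larkin--Khmel'nitskii law for the entropy. For Ising spins, we show that the limiting entropy vanishes at zero temperature and that every Fourier mode of the magnetization tends to zero with $c$, uniformly in the temperature.
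\end{abstract}

\tableofcontents

\section{Introduction}

The first spin glasses to be studied were dilute alloys, such as copper with a small amount of manganese. Their magnetic impurities interact through the conduction electrons by the Ruderman--Kittel--Kasuya--Yosida (RKKY) exchange \cite{RK,Kasuya,Yosida}, which at distance $r$ behaves like $\cos(2k_Fr)/r^3$. These couplings are deterministic functions of the positions, and the positions are the only source of disorder. Edwards and Anderson \cite{EA} replaced this description by one with independent symmetric couplings, and most of the mathematical theory of spin glasses starts from that replacement.

A basic prediction about the original model is the scaling law of Blandin \cite{Blandin} and Souletie and Tournier \cite{ST}; see also the review \cite{BY}. It says that at low concentration $c$, the entropy, specific heat and magnetization per impurity depend on the temperature $T$ and the field $B$ only through $T/c$ and $B/c$. The usual argument treats the cosines as independent random numbers and observes that $r^{-3}$ scales like a density. The law has been examined by molecular field methods \cite{KB}, by a virial expansion \cite{LK}, by simulation \cite{WW} and by replica field theory \cite{ND}.

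The rigorous literature addresses different questions. For independent centered couplings with power law decay, Khanin and Sinai \cite{KS} constructed the free energy, and Fr\"ohlich and Zegarlinski \cite{FZ} analyzed the high temperature phase. For site disorder, Pastur and Figotin \cite{PF} studied self-averaging and solved a mean-field model, while van Enter and van Hemmen \cite{EH} proved the existence of the zero-field free energy by a subadditivity argument that covers dipolar forces. Cizeau and Bouchaud \cite{CB} modeled the broad distribution of RKKY couplings by a mean-field system with independent heavy-tailed bonds. Its free energy was studied in \cite{JL,CKS}. In particular, Chen, Kim and Sen \cite{CKS} found that it acquires a logarithmic factor for Pareto bonds of index one, the index that corresponds to $r^{-3}$.

We know of no proof of the scaling law, or of the passage from site disorder to bond disorder on which it rests. There are three obstacles. First, the interaction is not absolutely summable, and its far part cannot be discarded by appealing to independent signs. Second, $n$ impurities have only $dn$ coordinates but $\binom n2$ phases, so the phases are far from independent in a large system. Third, after rescaling, the couplings of close pairs have a divergent mean. The limit $c\to0$ has to be taken after the thermodynamic limit, so all three must be handled uniformly in the volume.

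In this paper we prove the scaling law and identify the scaling function. We cut the bonds by length, in the spirit of the separation into strong and weak bonds used for the mean-field model in \cite{JEM,CKS}. The long bonds are controlled for all spin states at once, by combining van der Corput's estimate for exponential sums with a sampling inequality of Rudelson and Vershynin \cite{RV}. The shortest bonds form isolated pairs, whose energy can be subtracted. This reduces the problem to a box that contains a bounded number of impurities on average, and there the phases do become independent.

Our results concern thermodynamic functions. We do not prove that a spin glass transition takes place, and we do not locate one; see Section \ref{sec:open}.

\section{Main Results and Open Problems}

Fix $d\ge2$ and a lattice $\LL=\Z b_1+\dots+\Z b_d\subset\R^d$ whose cell $P=\{\sum_js_jb_j:s\in[0,1)^d\}$ has volume one. Let $J$ be an even real function on $\LL\setminus\{0\}$ such that
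\begin{equation}\label{eq:J}
J(x)=\frac{\cos(k|x|+\vartheta)}{|x|^d}+O\bigl(|x|^{-d-1}\bigr)
\end{equation}
for some $k>0$ and $\vartheta\in\R$. For $d=3$, the RKKY function $(\sin s-s\cos s)/s^4$ at $s=2k_F|x|$ is a constant multiple of such a $J$. For $c\in(0,1]$, let $X_c\subset\LL$ contain each site independently with probability $c$.

Each point $x\in X_c$ carries the spin-$S$ operators $S_x^1,S_x^2,S_x^3$ on $\mathbb C^{2S+1}$. Given $\lambda\in\R^3$, put
\[
W_{xy}=\sum_{a=1}^3\lambda_aS_x^aS_y^a,
\]
and write $W$ for this operator on two spins. The Heisenberg model has $\lambda=(1,1,1)$. The \emph{Ising case} is $S=1/2$ and $\lambda=(0,0,4)$, where $W_{xy}=\sigma_x\sigma_y$ with $\sigma_x=2S^3_x$.

A \emph{region} is a bounded convex set $D\subset\R^d$ with nonempty interior. We denote its volume by $|D|$ and its inradius by $r(D)$, and $D\uparrow\R^d$ means $r(D)\to\infty$. For a finite set, $|\cdot|$ is the cardinality. The Hamiltonian and the free energy in $D$ are
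\[
H_D=-\sum_{\{x,y\}\subset X_c\cap D}J(x-y)W_{xy}-B\sum_{x\in X_c\cap D}S_x^3,\qquad F_D(T,B)=-T\ln\Tr e^{-H_D/T}.
\]
At $T=0$, we let $F_D$ be the smallest eigenvalue of $H_D$. Throughout, $C$ denotes a constant that depends only on $d,\LL,J,S,\lambda$ and may change from line to line.

\subsection{The Scaling Law}

We begin with the thermodynamic limit at fixed concentration.

\begin{theorem}\label{thm:limit}
For all $c\in(0,1]$, $T\ge0$ and $B\in\R$, there is a number $f_c(T,B)$ such that
\[
\frac{F_D(T,B)}{c|\LL\cap D|}\to f_c(T,B)\quad\text{in $L^1$ as }D\uparrow\R^d.
\]
\end{theorem}

For $B=0$, existence is close in nature to the results of \cite{EH}. What matters for us is that our proof gives a rate that is uniform in $c$; see \eqref{eq:rate}.

To describe the limit $c\to0$, let $e(s)$ be the largest eigenvalue of $sW$. This function is Lipschitz and positively homogeneous. With $v_d$ the volume of the unit ball, set
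\[
\bar e=\frac1{2\pi}\int_0^{2\pi}e(\cos\theta)\,d\theta=\frac{e(1)+e(-1)}{\pi},\qquad\kappa=\frac{v_d\bar e}{2}.
\]
For $d=3$, this gives $\kappa=4/3$ in the Ising case and $\kappa=2S(2S+1)/3$ for the Heisenberg model. Given a finite set $Y\subset\R^d$, couplings $K_{yz}=K_{zy}$, fields $h_y$ and $t>0$, define
\begin{align*}
G(Y)&=t\ln\Tr\exp\frac1t\Bigl(\sum_{\{y,z\}\subset Y}K_{yz}W_{yz}+\sum_{y\in Y}h_yS_y^3\Bigr),\\
\Gh(Y)&=G(Y)-\sum_{\{y,z\}\subset Y,\ |y-z|\le1}e(K_{yz}).
\end{align*}
Both extend to $t=0$ by continuity. Unless we say otherwise, all the fields are equal to a constant $h$.

The limiting model lives on a Poisson process $\Pi$ of unit intensity in $\R^d$. Its couplings are
\begin{equation}\label{eq:poisson}
K_{yz}=\frac{\cos\theta_{yz}}{|y-z|^d},
\end{equation}
where, given $\Pi$, the phases $\theta_{yz}=\theta_{zy}$ are independent and uniform on $\R/2\pi\Z$. The following is our main result.

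\begin{theorem}\label{thm:scaling}
For $t\ge0$ and $h\in\R$, the limit
\[
\Phi(t,h)=\lim_{D\uparrow\R^d}\frac{\E\Gh(\Pi\cap D)}{|D|}
\]
exists, and $\Phi$ is a finite convex function. There is a constant $a$, independent of $(t,h)$, such that as $c\to0$,
\begin{equation}\label{eq:scaling}
-\frac{f_c(ct,ch)}{c}=\kappa\ln\frac1c+a+\Phi(t,h)+o(1),
\end{equation}
uniformly on compact subsets of $[0,\infty)\times\R$.
\end{theorem}

The lattice, the parameters $k$ and $\vartheta$, and the short distance form of $J$ enter \eqref{eq:scaling} only through $a$. No arithmetic condition on $k$ is needed. Taking $t=h=0$ shows that, when $\lambda\ne0$, the ground state energy per impurity is asymptotic to $-\kappa c\ln(1/c)$, so the energy itself does not scale linearly in $c$. The logarithm disappears on differentiation.

\begin{corollary}\label{cor:scaling}
At every point $(t,h)$ with $t>0$ where $\Phi$ is differentiable, hence almost everywhere, the entropy and the magnetization per impurity satisfy
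\[
\lim_{c\to0}\bigl(-\partial_Tf_c\bigr)(ct,ch)=\partial_t\Phi(t,h),\qquad\lim_{c\to0}\bigl(-\partial_Bf_c\bigr)(ct,ch)=\partial_h\Phi(t,h).
\]
Either one-sided derivative of $f_c$ may be used. For each $h$, the specific heat $(-T\partial_T^2f_c)(ct,ch)$ converges to $t\,\partial_t^2\Phi(t,h)$ as a distribution in $t\in(0,\infty)$.
\end{corollary}

\begin{remark}
The assumption $d\ge2$ is used twice. On a line, the bound of Lemma \ref{lem:vdc} fails at wave number $k$. The phases also fail to decouple there, because distances along a line add up.
\end{remark}

\subsection{High and Low Temperature Behavior}

The constant $\kappa$ also governs the scaling function at high temperature.

\begin{theorem}\label{thm:high}
There is a constant $a_1$ such that as $t\to\infty$,
\begin{align*}
\Phi(t,0)&=t\ln(2S+1)-\kappa\ln t+a_1+O(t^{-1/2}),\\
\partial_t^\pm\Phi(t,0)&=\ln(2S+1)-\frac\kappa t+O(t^{-5/4}).
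\end{align*}
\end{theorem}

The entropy deficit per impurity is therefore of order $c/T$, as Larkin and Khmel'nitskii \cite{LK} predicted from their virial expansion. For bounded couplings of finite range it would be of order $T^{-2}$.

Next, consider the Ising case with $B=0$. Let $\la\cdot\ra_T$ be the Gibbs expectation in $D$. For $T=0$, let it denote the maximum over all ground states. For $p\in\R^d$, set
\[
m_D(p)=\frac1{c|\LL\cap D|}\Bigl|\sum_{x\in X_c\cap D}\sigma_xe^{ip\cdot x}\Bigr|.
\]
This detects ferromagnetic order at $p=0$, and antiferromagnetic or modulated order at other values of $p$.

\begin{theorem}\label{thm:ising}
In the Ising case, the following statements hold.
\begin{enumerate}
\item[(i)] For all $t>0$, we have $0\le\Phi(t,0)-\Phi(0,0)\le Ct^{8/7}$ and $0\le\partial_t^\pm\Phi(t,0)\le Ct^{1/7}$.
\item[(ii)] $\displaystyle\lim_{c\to0}\ \sup_{T\ge0}\ \limsup_{D\uparrow\R^d}\ \sup_{p\in\R^d}\ \E\la m_D(p)\ra_T=0$.
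\end{enumerate}
\end{theorem}

Part (i) is the third law of thermodynamics for the scaling function; we have not optimized the exponent. Part (ii) says that no periodic magnetic order survives the dilute limit, even in the ground state. The reason is the gauge symmetry of \eqref{eq:poisson}, which the lattice model does not have.

\subsection{Open Problems}\label{sec:open}

\begin{enumerate}
\item It is expected that the three-dimensional Ising model has a spin glass transition at a temperature asymptotically proportional to $c$. The existence of the transition is not addressed here, even for \eqref{eq:poisson}. Moreover, convergence of free energies does not imply convergence of critical temperatures.
\item Does the limit superior in Theorem \ref{thm:ising}(ii) vanish identically below a positive concentration? Is there an analogue for quantum Heisenberg spins, where the gauge symmetry is absent?
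\item For a non-spherical Fermi surface, $k|x|$ is replaced by several anisotropic phases. It would be interesting to determine which surfaces lead to a scaling law.
\end{enumerate}

\subsection{Structure of the Paper}

Section 3 rescales the model and collects the estimates that use the oscillation of $J$. In Section 4, we compare the system with independent boxes, uniformly in $c$, and prove Theorem \ref{thm:limit}. Section 5 shows that the phases decouple in a fixed box and proves Theorem \ref{thm:scaling} and Corollary \ref{cor:scaling}. Theorems \ref{thm:high} and \ref{thm:ising} are proved in Sections 6 and 7.

\section{Establishing the Oscillatory Estimates}

\subsection{Rescaling}

Set $\eps=c^{1/d}$ and $Y_c=\eps X_c$, so that $Y_c\subset\eps\LL$ has unit density. We equip $Y_c$ with the couplings
\begin{equation}\label{eq:K}
K_{yz}=\frac1cJ\Bigl(\frac{y-z}\eps\Bigr)=\frac{\cos(k|y-z|/\eps+\vartheta)}{|y-z|^d}+O\Bigl(\frac{\eps}{|y-z|^{d+1}}\Bigr).
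\end{equation}
They satisfy $|K_{yz}|\le C|y-z|^{-d}$, and
\begin{equation}\label{eq:FG}
-F_D(ct,ch)=c\,G(Y_c\cap\eps D).
\end{equation}
A ball of any radius $\rho$ about the origin contains at most $C\rho^d/c$ nonzero points of $\eps\LL$. Summing over dyadic shells gives
\begin{equation}\label{eq:count}
c\sum_{z\in\eps\LL,\ 0<|z|\le\rho}|z|^{s-d}\le C_s\rho^s\qquad\text{for all }s,\rho>0.
\end{equation}

\subsection{Exponential Sums}

We use van der Corput's second derivative test \cite[Theorem 2.2]{GK}. If $g$ is real and $C^2$ on an interval $I$, with $\mu\le|g''|\le\alpha\mu$ for some $\mu>0$, then
\begin{equation}\label{eq:vdc}
\Bigl|\sum_{n\in I\cap\Z}e^{ig(n)}\Bigr|\le C\bigl(\alpha\,\mathrm{length}(I)\,\mu^{1/2}+\mu^{-1/2}+1\bigr).
\end{equation}

\begin{lemma}\label{lem:vdc}
For $\omega>0$, $p\in\R^d$ and $1\le R<R'$,
\[
\Bigl|\sum_{x\in\LL,\ R<|x|\le R'}\frac{e^{i(\omega|x|+p\cdot x)}}{|x|^d}\Bigr|\le C\bigl(\omega^{1/2}+\omega^{-1/2}\bigr)R^{-1/2}.
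\]
\end{lemma}

\begin{proof}
By summing over dyadic shells, we may assume $R'\le2R$. Say that $x\in\R^d\setminus\{0\}$ has type $1$ if $(x\cdot b_1)^2/|b_1|^2\le(x\cdot b_2)^2/|b_2|^2$, and type $2$ otherwise. Since $b_1$ and $b_2$ are linearly independent, the sine of the angle between $b_j$ and a point of type $j$ is bounded below by a positive constant.

Fix $j\in\{1,2\}$ and a line $x(s)=x_0+sb_j$ with $x_0\in\LL$. The values $s\in\R$ for which $x(s)$ has type $j$ and lies in the shell are determined by three quadratic inequalities. They therefore form a bounded number of intervals, each of length at most $CR$. On these intervals, the phase $g(s)=\omega|x(s)|+p\cdot x(s)$ satisfies
\[
g''(s)=\frac{\omega|b_j|^2\sin^2\angle(b_j,x(s))}{|x(s)|}\in\Bigl[\frac{\omega}{CR},\frac{C\omega}{R}\Bigr].
\]
By \eqref{eq:vdc}, the sum of $e^{ig(n)}$ over any subinterval is at most $C(\omega^{1/2}+\omega^{-1/2})R^{1/2}$ in modulus. The weight $|x(s)|^{-d}$ has supremum and total variation at most $CR^{-d}$ on each interval. Summation by parts bounds the contribution of the line by $C(\omega^{1/2}+\omega^{-1/2})R^{1/2-d}$. At most $CR^{d-1}$ lattice lines parallel to $b_j$ meet the shell, and the lemma follows.
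\end{proof}

The first application identifies the energy that is subtracted in $\Gh$. Define
\[
A_c=\frac12\sum_{x\in\LL,\ 0<|x|\le1/\eps}e(J(x)).
\]

\begin{lemma}\label{lem:A}
There is a constant $a$ such that $A_c=\kappa\ln(1/c)+a+o(1)$ as $c\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, we have $e(J(x))=|x|^{-d}e(\cos(k|x|+\vartheta))+O(|x|^{-d-1})$. The function $e(\cos\theta)$ is a linear combination of $\cos\theta$ and $|\cos\theta|$, so its $m$-th Fourier coefficient is $O(m^{-2})$. Apply Lemma \ref{lem:vdc} with $p=0$ and $\omega=|m|k$ to each nonzero mode. Since $\sum_{m\ge1}m^{-3/2}<\infty$,
\[
\Bigl|\sum_{R<|x|\le R'}\bigl(e(J(x))-\bar e|x|^{-d}\bigr)\Bigr|\le CR^{-1/2}.
\]
Hence the spherical partial sums of this series converge. Comparison with an integral shows that $\sum_{0<|x|\le R}|x|^{-d}-dv_d\ln R$ also converges as $R\to\infty$. Now take $R=c^{-1/d}$.
\end{proof}

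\subsection{The Long Bonds}

For a real matrix $A$, let $\|A\|_{\infty\to1}=\max\sum_{x,y}A_{xy}s_xs'_y$, where the maximum is over $|s_x|,|s'_y|\le1$. We need the following form of \cite[Theorem 1.5]{RV}. It is stated there for the cut norm, which is within a factor of $4$ of $\|\cdot\|_{\infty\to1}$. Let $A$ be symmetric with zero diagonal, and let $X$ contain each index independently with probability $c$. Then
\begin{equation}\label{eq:RV}
\E\bigl\|A|_{X\times X}\bigr\|_{\infty\to1}\le C\Bigl(c^2\|A\|_{\infty\to1}+c^{3/2}\sum_x\Bigl(\sum_yA_{xy}^2\Bigr)^{1/2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:far}
Let $\Lambda\subset\eps\LL$ be finite and $\rho\ge1$. The matrix $K^{>\rho}=(K_{yz}\1_{\{|y-z|>\rho\}})$, indexed by $Y_c\cap\Lambda$, satisfies
\[
\E\|K^{>\rho}\|_{\infty\to1}\le Cc|\Lambda|\rho^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $R=\rho/\eps\ge\rho$, and let $A_{xy}=J(x-y)\1_{\{|x-y|>R\}}$ for $x,y\in\eps^{-1}\Lambda$. For large $R'$, the matrix $A$ is a compression of the operator of convolution with $J(x)\1_{\{R<|x|\le R'\}}$ on $\ell^2(\LL)$. The norm of that operator is
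\[
\sup_p\Bigl|\sum_{R<|x|\le R'}J(x)e^{ip\cdot x}\Bigr|\le CR^{-1/2}.
\]
Here we applied Lemma \ref{lem:vdc} to the main term of \eqref{eq:J}; the error term contributes $O(1/R)$. It follows that $\|A\|_{\infty\to1}\le C|\Lambda|R^{-1/2}$. Each row of $A$ has Euclidean norm at most $CR^{-d/2}$. Dividing \eqref{eq:RV} by $c$ and using $cR^d=\rho^d$, we get
\[
\E\|K^{>\rho}\|_{\infty\to1}\le Cc|\Lambda|\bigl(R^{-1/2}+\rho^{-d/2}\bigr)\le Cc|\Lambda|\rho^{-1/2}.\qedhere
\]
\end{proof}

\section{Establishing the Thermodynamic Limit}

We recall some standard properties of $G$. By the Gibbs variational principle, $G$ is the maximum over density matrices of a function that is affine in $(t,K,h)$, so it is jointly convex. If $Y$ has $N$ points, then $G$ is nondecreasing in $t$ with slope at most $N\ln(2S+1)$. A change of the Hamiltonian changes $G$ by at most the operator norm of the change, uniformly in $t\ge0$. For each fixed $a$, the operators $S_y^a$ commute and have spectrum in $[-S,S]$. Consequently,
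\begin{equation}\label{eq:lip}
|G_K(Y)-G_{K'}(Y)|\le C\|K-K'\|_{\infty\to1}\le C\sum_{\{y,z\}\subset Y}|K_{yz}-K'_{yz}|.
\end{equation}
In this section the fields may depend on the site. They are deterministic and satisfy $|h_y|\le u$.

\subsection{The Short Bonds}

Let $Y$ be finite and $\eta\in(0,1]$. Let $M_\eta$ be the set of pairs $\{y,z\}\subset Y$ such that $|y-z|\le\eta$ and every other point of $Y$ is at distance greater than $|y-z|$ from both $y$ and $z$. The pairs in $M_\eta$ are disjoint. A short pair outside $M_\eta$ has a third point nearby, so
\begin{equation}\label{eq:U}
\sum_{|y-z|\le\eta,\ \{y,z\}\notin M_\eta}|K_{yz}|\le CU_\eta,\qquad U_\eta:=\sum_{y,z,w\in Y\text{ distinct}}\frac{\1_{\{|y-w|\le|y-z|\le\eta\}}}{|y-z|^d}.
\end{equation}
Summing over $w$ first cancels the singularity. By \eqref{eq:count} and its analogue for integrals,
\begin{equation}\label{eq:EU}
\E U_\eta\le C\eta^dc|\Lambda|\ \text{ for }Y=Y_c\cap\Lambda,\qquad\E U_\eta\le C\eta^d|D|\ \text{ for }Y=\Pi\cap D.
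\end{equation}
Denote by $G^\circ$ the value of $G$ when all couplings outside $M_1$ are set to zero.

\begin{lemma}\label{lem:short}
For finite $\Lambda\subset\eps\LL$ and $Y=Y_c\cap\Lambda$,
\[
\E|G(Y)-G^\circ(Y)|\le Cc|\Lambda|\qquad\text{and}\qquad\E|\Gh(Y)|\le C(1+t+u)c|\Lambda|.
\]
Moreover, for fixed $t$, $u$ and a fixed region $D$, the moments $\E|\Gh(Y_c\cap D)|^{3/2}$ are bounded uniformly in $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip} and \eqref{eq:U}, we have $|G-G^\circ|\le C(U_1+\|K^{>1}\|_{\infty\to1})$. Since the pairs in $M_1$ are disjoint, $G^\circ$ differs from $\sum_{M_1}e(K_{yz})$ by at most $C(t+u)N$, where $N=|Y|$. Another use of \eqref{eq:U} gives
\[
|\Gh|\le C\bigl((t+u)N+U_1+\|K^{>1}\|_{\infty\to1}\bigr).
\]
The first two assertions follow from \eqref{eq:EU} and Lemma \ref{lem:far}.

In a fixed region, $N$ is binomial with bounded mean, so each of its moments is bounded. This remains true conditionally on three given sites being occupied. We have $\|K^{>1}\|_{\infty\to1}\le CN^2$. Since $U_1$ has at most $N^3$ terms,
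\[
\E U_1^{3/2}\le\E\Bigl[N^{3/2}\sum_{y,z,w}\frac{\1_{\{|y-w|\le|y-z|\le1\}}}{|y-z|^{3d/2}}\Bigr]\le C_D\,c\sum_{z\in\eps\LL,\ 0<|z|\le1}|z|^{-d/2},
\]
which is bounded by \eqref{eq:count}.
\end{proof}

\subsection{Comparison with Independent Boxes}

For $\ell\ge1$, the set $\Lambda_\ell=\eps\LL\cap\ell P$ is a lattice box with $n=\lceil\ell/\eps\rceil$ sites along each side. Its translates by $n\eps\LL$ partition $\eps\LL$, and we call them \emph{tiles}.

\begin{proposition}\label{prop:tiles}
There is a constant $C_0$ with the following property. Let $D$ be a region with $r=r(D)\ge C_0\ell$, let $\Lambda=\eps\LL\cap D$, and let $Q_1,\dots,Q_m$ be the tiles contained in $\Lambda$. Then $|\Lambda|-m|\Lambda_\ell|\le C|\Lambda|\ell/r$, and
\[
\E\Bigl|\Gh(Y_c\cap D)-\sum_{i=1}^m\Gh(Y_c\cap Q_i)\Bigr|\le Cc|\Lambda|\Bigl(\ell^{-1/3}+(1+t+u)\frac\ell r\Bigr).
\]
\end{proposition}

\begin{proof}
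Each tile lies in a corresponding translate of $n\eps P$. These cells partition $\R^d$, have volume $c|\Lambda_\ell|$, and have diameter less than $\delta:=C\ell$. Dilate $D$ about the center of an inscribed ball. By convexity, every cell that meets $D$ lies in the dilate by $1+\delta/r$, and every cell that meets the dilate by $1-\delta/r$ lies in $D$. Comparing volumes gives the first assertion. It also shows that, if $C_0$ is large, the tiles meeting $\Lambda$ have at most $2|\Lambda|$ sites in total.

Partition $\Lambda$ into its intersections with the tiles, and call a pair \emph{crossing} if its points lie in different pieces. Without the crossing pairs, $\Gh$ would be additive over the pieces. Fix $\rho\ge1$. For $z\in\eps\LL$, the fraction of sites $y$ in a tile for which $y+z$ is outside that tile is at most $C|z|/\ell$. By \eqref{eq:count},
\[
\E\sum_{\text{crossing},\ |y-z|\le\rho}|K_{yz}|\le Cc|\Lambda|\cdot\frac c\ell\sum_{0<|z|\le\rho}|z|^{1-d}\le Cc|\Lambda|\frac\rho\ell.
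\]
This bound controls the effect of these pairs both on $G$ and on the sum subtracted in $\Gh$.

The non-crossing part of $K^{>\rho}$ is the average of $(s_ys_zK^{>\rho}_{yz})$ over all choices of signs $s$ that are constant on each piece. Its norm is thus at most $\|K^{>\rho}\|_{\infty\to1}$, and the crossing part has at most twice this norm. By \eqref{eq:lip} and Lemma \ref{lem:far}, removing the crossing pairs of length greater than $\rho$ costs at most $Cc|\Lambda|\rho^{-1/2}$ in $L^1$. Choose $\rho=\ell^{2/3}$. Finally, the pieces that are not full tiles have at most $C|\Lambda|\ell/r$ sites in total, and Lemma \ref{lem:short} bounds their contribution.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Take a constant field $h$, and define
\[
g_c(D)=\frac{\E\Gh(Y_c\cap D)}{c|\eps\LL\cap D|}.
\]
The variables $\Gh(Y_c\cap Q_i)$ are independent, identically distributed and integrable. By Proposition \ref{prop:tiles} and Lemma \ref{lem:short},
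\[
|g_c(D)-g_c(\ell P)|\le C\Bigl(\ell^{-1/3}+(1+t+|h|)\frac{\ell}{r(D)}\Bigr).
\]
Letting $D\uparrow\R^d$ and then $\ell\to\infty$ shows that $g_c(D)$ has a limit $g_c=g_c(t,h)$, and that $|g_c-g_c(\ell P)|\le C\ell^{-1/3}$. Choosing $\ell=r(D)^{3/4}$, we obtain
\begin{equation}\label{eq:rate}
|g_c(D)-g_c|\le C(1+t+|h|)\,r(D)^{-1/4}\qquad\text{for all }c\in(0,1]\text{ and }r(D)\ge C.
\end{equation}
Proposition \ref{prop:tiles} and the law of large numbers also give $\Gh(Y_c\cap D)/(c|\eps\LL\cap D|)\to g_c$ in $L^1$.

For fixed $c$, the difference $G-\Gh$ is a sum of bounded variables with a finite range of dependence. After division by $c|\eps\LL\cap D|$, it converges in $L^1$ to
\[
\frac c2\sum_{x\in\LL,\ 0<|x|\le1/\eps}e\bigl(J(x)/c\bigr)=A_c.
\]
In view of \eqref{eq:FG}, the theorem holds with
\begin{equation}\label{eq:fg}
-f_c(ct,ch)=c\bigl(A_c+g_c(t,h)\bigr).
\end{equation}
\qed

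\section{Establishing the Scaling Law}

\subsection{Independence of the Phases}

The next lemma is a Weyl equidistribution argument. The site phases $\alpha_i$ in its statement are needed only in Section 7.

\begin{lemma}\label{lem:weyl}
Fix a region $D$ and $n\ge1$, and let $p_c\in\R^d$ and $\psi_c\in\R$ be arbitrary. Let $y_1,\dots,y_n$ be independent and uniform in $\eps\LL\cap D$. Define, modulo $2\pi$,
\[
\theta_{ij}=k|y_i-y_j|/\eps+\vartheta\quad(i<j),\qquad\alpha_i=p_c\cdot y_i/\eps+\psi_c.
\]
In any subsequential limit in law of $(y,\alpha,\theta)$ as $c\to0$, the $y_i$ are independent and uniform in $D$. The $\theta_{ij}$ are independent, uniform, and independent of $(y,\alpha)$.
\end{lemma}

\begin{proof}
The claim about $y$ is the convergence of Riemann sums. For the rest, we test against characters in $(\alpha,\theta)$. Let $(m_{ij})_{i<j}$ be integers, not all zero, and put $\Psi(y)=k\sum_{i<j}m_{ij}|y_i-y_j|$. It suffices to show that for each compactly supported continuous $\chi$,
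\[
I_\eps:=\E\bigl[\chi(y)e^{i(\Psi(y)+w\cdot y)/\eps}\bigr]\to0\quad\text{uniformly in }w\in\R^{nd}.
\]
We may assume $m_{12}\ne0$. Let $v=(b_1,0,\dots,0)$ and
\[
\zeta(y)=\partial_v\Psi(y)=k\sum_{j\ge2}m_{1j}\frac{b_1\cdot(y_1-y_j)}{|y_1-y_j|}.
\]
For fixed distinct $y_2,\dots,y_n$, this is a real analytic function of $y_1$ on $\R^d\setminus\{y_2,\dots,y_n\}$, which is connected because $d\ge2$. Its limits as $y_1\to y_2$ from the directions $\pm b_1$ differ by $2km_{12}|b_1|$. It is therefore nonconstant, and its level sets are null. By Fubini's theorem, the law $\nu$ of $\zeta$ modulo $2\pi$, under the uniform measure on $D^n$, has no atoms.

Fix an integer $L\ge1$. For $1\le j\le L$, the laws of $y$ and $y+j\eps v$ differ by $o(1)$ in total variation. On compact sets of configurations with distinct points, $\Psi(y+j\eps v)-\Psi(y)=j\eps\zeta(y)+O(\eps^2)$. Averaging over these shifts gives
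\[
I_\eps=\E\Bigl[\chi(y)e^{i(\Psi(y)+w\cdot y)/\eps}\,\frac1L\sum_{j=1}^Le^{ij(\zeta(y)+w\cdot v)}\Bigr]+o(1),
\]
with an error that is uniform in $w$. Apply the Cauchy--Schwarz inequality and expand the square. The factors $e^{i(j-j')w\cdot v}$ have modulus one, so
\[
\limsup_{\eps\to0}\sup_w|I_\eps|^2\le\frac{\|\chi\|_\infty^2}{L^2}\sum_{j,j'=1}^L|\widehat\nu(j-j')|\le\frac{\|\chi\|_\infty^2}{L}\sum_{|j|<L}|\widehat\nu(j)|.
\]
Wiener's lemma \cite[Chapter I]{Katznelson} states that $L^{-1}\sum_{|j|<L}|\widehat\nu(j)|^2\to0$ for a finite measure on the circle without atoms. Hence the right-hand side tends to zero as $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scaling} and Corollary \ref{cor:scaling}}

Fix $(t,h)$ and a region $D$. As $c\to0$, we have $c|\eps\LL\cap D|\to|D|$, and the number $N=|Y_c\cap D|$ converges in law to a Poisson variable with mean $|D|$. Given $N=n$, the points are a uniform sample without replacement from $\eps\LL\cap D$. In random order, they are within $o(1)$ of an independent sample in total variation.

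By Lemma \ref{lem:weyl} and \eqref{eq:K}, the points and their couplings converge jointly in law to $\Pi\cap D$ with the couplings \eqref{eq:poisson}. The function $\Gh$ is continuous in the points and the couplings, except where two points coincide or are at distance one. This exceptional set has probability zero in the limit. Lemma \ref{lem:short} provides uniform integrability. Thus $\Gh(\Pi\cap D)$ is integrable, and
\[
\lim_{c\to0}g_c(D)=\Phi_D:=\frac{\E\Gh(\Pi\cap D)}{|D|}.
\]
Together with \eqref{eq:rate}, this yields
\[
\limsup_{c\to0}|g_c-\Phi_D|\le C(1+t+|h|)\,r(D)^{-1/4}
\]
for every region with $r(D)\ge C$. Letting $D\uparrow\R^d$ shows that $g_c$ converges as $c\to0$, that $\Phi_D$ converges as $D\uparrow\R^d$, and that the two limits are the same number $\Phi(t,h)$.

The functions $g_c$ are convex in $(t,h)$. They are Lipschitz with constant $\ln(2S+1)$ in $t$ and $S$ in $h$. So $\Phi$ is convex and the convergence $g_c\to\Phi$ is locally uniform. Now \eqref{eq:scaling} follows from \eqref{eq:fg} and Lemma \ref{lem:A}.

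By \eqref{eq:fg}, the entropy, magnetization and specific heat in Corollary \ref{cor:scaling} are $\partial_tg_c$, $\partial_hg_c$ and $t\,\partial_t^2g_c$. One-sided derivatives of convergent convex functions converge wherever the limit is differentiable. Locally uniform convergence implies convergence of all derivatives as distributions. This proves the corollary. \qed

\section{Establishing the High Temperature Expansion}

We prove Theorem \ref{thm:high}. Let
\[
\varphi(s)=\ln\frac{\Tr e^{sW}}{(2S+1)^2}.
\]
Since $\Tr W=0$, we have
\begin{equation}\label{eq:phi}
0\le\varphi(s)\le C\min(s^2,|s|),\qquad|\varphi(s)-e(s)|\le2\ln(2S+1).
\end{equation}
Take $h=0$, $t\ge1$ and $\eta=t^{-1/(2d)}$, and work with $Y=\Pi\cap D$.

We first remove the bonds longer than $\eta$, using a second order estimate of the kind applied to weak bonds in \cite[Section 6.2]{CKS}. As a function of a single coupling, $G$ is convex. Its second derivative is $t^{-1}$ times a Duhamel variance of $W_{yz}$, and so is at most $\|W\|^2/t$. Given $\Pi$, the couplings are independent and centered. Setting one of them to zero therefore changes the conditional mean of $G$ by at most $Ct^{-1}|y-z|^{-2d}$. Doing this for all pairs with $|y-z|>\eta$, one at a time, has total expected cost at most
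\[
\frac{C|D|}t\int_{|y|>\eta}|y|^{-2d}\,dy\le C|D|t^{-1/2}.
\]
Next we remove the pairs of length at most $\eta$ that are not in $M_\eta$. By \eqref{eq:lip}, \eqref{eq:U} and \eqref{eq:EU}, this costs at most $C|D|\eta^d=C|D|t^{-1/2}$. What remains is a system of disjoint pairs and free spins, for which
\[
G=t|Y|\ln(2S+1)+\sum_{\{y,z\}\in M_\eta}t\varphi(K_{yz}/t).
\]
By the first bound in \eqref{eq:phi}, extending the last sum to all pairs produces errors of the same two kinds. Hence
\[
\frac{\E\Gh(\Pi\cap D)}{|D|}=t\ln(2S+1)+\frac1{|D|}\E\sum_{\{y,z\}}\Bigl[t\varphi\Bigl(\frac{K_{yz}}t\Bigr)-e(K_{yz})\1_{\{|y-z|\le1\}}\Bigr]+O(t^{-1/2}),
\]
uniformly in $D$. By \eqref{eq:phi}, the bracket is bounded for $|y-z|\le1$ and is $O(|y-z|^{-2d})$ otherwise. As $D\uparrow\R^d$, the middle term thus converges to half the integral over $y-z\in\R^d$ of the phase average of the bracket. Substituting $s=t|y-z|^d$, this limit is
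\[
\frac{v_d}2\int_0^\infty\Bigl[\E\varphi\Bigl(\frac{\cos\theta}s\Bigr)-\frac{\bar e}s\1_{\{s\le t\}}\Bigr]ds=a_1-\kappa\ln t,
\]
where $a_1$ is the value of the left-hand side at $t=1$. This proves the first expansion.

By convexity, $\partial_t^\pm\Phi(t,0)$ lies between the difference quotients over $[t-t^{3/4},t]$ and $[t,t+t^{3/4}]$. By the first expansion, both equal $\ln(2S+1)-\kappa/t+O(t^{-5/4})$. \qed

\section{Establishing the Third Law and the Loss of Periodic Order}

Throughout this section the spins are Ising.

\subsection{Proof of Theorem \ref{thm:ising}(i)}

Consider the Poisson model in a region $D$ with $h=0$ and $t>0$, and write $\la\cdot\ra$ for its Gibbs expectation. Condition on $\Pi$, and fix a pair $\{y,z\}$ at distance $\rho$. As a function of $\theta=\theta_{yz}$, the quantity $G$ is smooth and periodic, with
\[
\partial_\theta^2G=-\frac{\cos\theta}{\rho^d}\la\sigma_y\sigma_z\ra+\frac{\sin^2\theta}{t\rho^{2d}}\bigl(1-\la\sigma_y\sigma_z\ra^2\bigr).
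\]
The integral of this over a period vanishes, so
\[
\E\bigl[\sin^2\theta\,(1-\la\sigma_y\sigma_z\ra^2)\bigm|\Pi\bigr]\le t\rho^d.
\]
The event $|\sin\theta|\le\delta$ has probability at most $\delta$. Splitting according to this event with $\delta=(t\rho^d)^{1/3}$ gives
\[
\E\bigl[1-\la\sigma_y\sigma_z\ra^2\bigm|\Pi\bigr]\le2(t\rho^d)^{1/3}.
\]
A $\pm1$ variable with mean $\mu$ has entropy at most $C\sqrt{1-\mu^2}$. By Jensen's inequality, the expected entropy of $\sigma_y\sigma_z$ under the Gibbs measure is at most $C(t\rho^d)^{1/6}$.

Let $D$ be a cube that is a union of subcubes of volume $V$. Choose a root among the points of $\Pi$ in each nonempty subcube. The configuration is determined by the spins at the roots and the products of the other spins with the spin at their root. By subadditivity, the entropy $\mathcal S$ of the Gibbs measure satisfies
\[
\frac{\E\mathcal S}{|D|}\le\frac{\ln2}V+C(tV)^{1/6}.
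\]
Take $V=t^{-1/7}$. Since $G$ at temperature $t$ exceeds its value at temperature zero by an amount in $[0,t\mathcal S]$, we obtain $0\le\Phi(t,0)-\Phi(0,0)\le Ct^{8/7}$. Convexity and monotonicity then give
\[
0\le\partial_t^\pm\Phi(t,0)\le\frac{\Phi(2t,0)-\Phi(0,0)}t\le Ct^{1/7}.
\]
\qed

\subsection{Proof of Theorem \ref{thm:ising}(ii)}

We work in rescaled variables. For $p\in\R^d$ and $\psi\in\R$, set
\[
\mathcal M=\sum_{y\in Y_c\cap D}\cos(p\cdot y/\eps+\psi)\,\sigma_y.
\]
For $u>0$, let $\Delta_D(t,u)$ be the increase in $G(Y_c\cap D)$ when the zero-field system is given the field term $u\mathcal M$. By spin flip symmetry,
\[
\Delta_D(t,u)=t\ln\la\cosh(u\mathcal M/t)\ra\ge u\la|\mathcal M|\ra-t\ln2
\]
for $t>0$. For $t=0$, the symmetry gives $\Delta_D(0,u)\ge u|\mathcal M|$ in every ground state. Define
\[
\delta_c(t,u)=\limsup_{D\uparrow\R^d}\sup_{p,\psi}\frac{\E\Delta_D(t,u)}{c|\eps\LL\cap D|},\qquad\mu_c(t)=\limsup_{D\uparrow\R^d}\sup_p\E\la m_D(p)\ra_{ct}.
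\]
Using $\psi=0$ and $\psi=\pi/2$, we get
\begin{equation}\label{eq:mu}
\mu_c(t)\le\frac{2\delta_c(t,u)}u\qquad\text{for all }u>0.
\end{equation}

We claim that for fixed $t,u>0$,
\begin{equation}\label{eq:gauge}
\limsup_{c\to0}\delta_c(t,u)\le\frac{u^2}{2t}.
\end{equation}
Apply Proposition \ref{prop:tiles} with and without the field. On each tile the field is a translate of a field of the same form on $\Lambda_\ell$, with another value of $\psi$. Hence
\[
\delta_c(t,u)\le C\ell^{-1/3}+\sup_{p,\psi}\frac{\E\Delta_{\ell P}(t,u)}{c|\Lambda_\ell|}.
\]
Fix $\ell$, and choose a sequence $c\to0$ and parameters $(p_c,\psi_c)$ that realize the limit superior of the last term. Pass to a subsequence along which the laws in Lemma \ref{lem:weyl}, with $D=\ell P$, converge for every $n$. The variable $\Delta_{\ell P}$ is a continuous function of the couplings and fields, bounded by $u$ times the number $N$ of points. Its expectation therefore converges to the corresponding expectation for $\Pi\cap\ell P$, with couplings \eqref{eq:poisson} and fields $u\cos\alpha_i$. In this limit, the bond phases are independent of the points and of the $\alpha_i$.

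Given the points and the $\alpha_i$, the law of the couplings is invariant under $K_{ij}\mapsto s_is_jK_{ij}$ for any signs $s_i$. After the change of variables $\sigma_i\mapsto s_i\sigma_i$, we may thus multiply the fields by independent uniform signs without changing the expectation. Jensen's inequality gives
\[
\E_s\,t\ln\Bigl\la\exp\Bigl(\frac ut\sum_is_i\cos(\alpha_i)\sigma_i\Bigr)\Bigr\ra\le t\sum_i\ln\cosh\frac{u\cos\alpha_i}t\le\frac{Nu^2}{2t}.
\]
Since $\E N=\ell^d=\lim c|\Lambda_\ell|$, letting $\ell\to\infty$ proves \eqref{eq:gauge}.

It remains to obtain uniformity in the temperature. Fix $0<\tau<1<t_0$. The functions $\delta_c(\cdot,u)$ are Lipschitz with constant $\ln2$, so \eqref{eq:gauge} holds uniformly for $t\in[\tau,t_0]$. For $t\le\tau$, the monotonicity of $G$ in $t$ gives
\[
\delta_c(t,u)\le\delta_c(\tau,u)+g_c(\tau,0)-g_c(0,0).
\]
Recall that $g_c\to\Phi$. By \eqref{eq:mu}, \eqref{eq:gauge} and part (i),
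\[
\limsup_{c\to0}\sup_{0\le t\le t_0}\mu_c(t)\le\frac u\tau+\frac{C\tau^{8/7}}u.
\]
Taking $u=\tau^{15/14}$ and letting $\tau\to0$ shows that the left-hand side is zero.

For $t\ge t_0$, use the first bound of Lemma \ref{lem:short} with and without the field. The system defining $G^\circ$ consists of independent blocks of one or two spins, each with spin flip symmetry. The field raises the value of a block of $j\le2$ spins by at most $t\ln\cosh(ju/t)\le ju^2/t$. Therefore $\delta_c(t,u)\le C+u^2/t$ for all $c$. With $u=\sqrt t$, inequality \eqref{eq:mu} yields $\mu_c(t)\le Ct^{-1/2}$. We conclude that
\[
\limsup_{c\to0}\sup_{t\ge0}\mu_c(t)\le Ct_0^{-1/2},
\]
and $t_0$ is arbitrary. \qed

\end{document}
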